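\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\bar t}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\vac}{|0\rangle}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\begin{center}
{\LARGE\bf Multiple actions on Bethe vectors\\[1ex] in open and elliptic $\gl(m|n)$ models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the action of an arbitrary product of entries of the double-row monodromy matrix on off-shell Bethe vectors in models of type $\gl(m|n)$ with a reflecting boundary. The answer is a sum over signed partitions. It holds for rational, trigonometric and elliptic $R$-matrices, in any representation with a reference state. The method also gives the action formula for periodic elliptic models, whose rational limit contains the formula of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov. All proofs include the supersymmetric case.
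\end{abstract}

\section{Introduction}

The starting point of this paper is the action formula of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{HLPRS}. For a periodic $\gl(m|n)$-invariant model, it expands $T_{ij}(z_1)\cdots T_{ij}(z_p)\BB(\bt)$ in off-shell Bethe vectors. It is proved there for $n=0$ and stated for $n>0$. Such expansions are the input for computing scalar products and form factors.

Action formulas have since been found for $U_q(\widehat{\gl}_N)$ \cite{LP} and for the Yangians of all classical series \cite{LPR}. Related multiple commutation relations appear in \cite{GMS}, and the eight-vertex model is treated in \cite{KS}. These works concern periodic models. Open models are governed by Sklyanin's reflection algebra \cite{Skl}. In higher rank their Bethe vectors have been constructed by the nested Bethe ansatz \cite{BR,YS}, and recurrence relations are known for twisted Yangians \cite{Reg}. We know of no published multiple action formula in higher rank for open models, or for elliptic ones.

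Theorem~\ref{main} gives such a formula for models that are both open and elliptic, and for their trigonometric and rational limits. The indices of the $p$ factors are arbitrary. The double-row matrix need not have the form $T(u)K(u)T(-u)^{-1}$, and no unitarity relation or asymptotic expansion is assumed. Theorem~\ref{per} is the periodic counterpart. Proposition~4.1 of \cite{HLPRS} is its rational case with $n=0$ and equal factors.

The proof in \cite{HLPRS} relies on zero modes, which are not available here. We instead let the proposed formula define operators on a space of formal symbols. Three identities in a shuffle algebra show that these operators obey the reflection equation. A dimension count then transfers the formula to every model.

Several ingredients are borrowed. The shuffle product is that of Feigin and Odesskii \cite{FO}. For $n=0$, products of our functions $\ell_i$ are the elliptic weight functions, and their exchange relation \eqref{ll} is known \cite{Kon,RTV}. Sums over reflected Bethe parameters are familiar in rank one \cite{KKMNST,RSV}. Building a monodromy matrix from two exchange operators is in the spirit of \cite{Miki}. Our recursion for Bethe vectors is modelled on the periodic one in \cite{SP}.

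Section~\ref{s2} sets up the algebra, and section~\ref{s3} defines the Bethe vectors. The main theorem is stated in section~\ref{s4} and proved in appendices~\ref{A} and~\ref{B}. Section~\ref{s5} treats periodic models. Appendix~\ref{C} deduces the eigenvector property for open elliptic models.

\section{Reflection algebra and notation}\label{s2}

Let $N=m+n-1\ge1$. Fix signs $d_1,\dots,d_{N+1}$, of which $m$ are positive, and put $c_s=d_sc$, $\rho_s=c_1+\dots+c_s$, $\rho_0=0$. Let $\theta(x)$ be the odd Jacobi theta function, or $\sinh x$, or $x$. Assume $\theta(c)\ne0$ and set
\[
\phi(x|\kappa)=\theta(x+\kappa)/\theta(\kappa).
\]
For $\nu\in\mathbb C^{N+1}$ write $\nu_{ij}=\nu_i-\nu_j$. We call $\nu$ a \emph{height} if $\theta(\nu_{ij}+kc)\ne0$ for all $i\neq j$ and $k\in\mathbb Z$. Let $\hat s$ be $c_s$ times the $s$-th basis vector.

We use the $R$-matrix in braid form, with lower indices labelling rows. Its nonzero entries are, for $i\ne j$,
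\begin{equation}\label{R}
R_{ii}^{ii}(x|\nu)=\theta(c+d_ix),\quad
R_{ij}^{ij}(x|\nu)=\theta(c)\phi(x|\nu_{ij}),\quad
R_{ij}^{ji}(x|\nu)=d_{\min(i,j)}\beta_{ij}\theta(x).
\end{equation}
Here $\beta_{ij}=\phi(c|\nu_{ij})\phi(-c|\nu_{ij})$ for $i<j$, and $\beta_{ij}=1$ for $i>j$. Up to gauge, this is the face-type $R$-matrix of \cite{Fel,Oka}. We call this the \emph{face case}.

The two \emph{vertex cases} are the limits $\operatorname{Re}\nu_{ij}\to+\infty$, $i<j$, for $\theta=\sinh x$ and $\theta=x$. Each $\phi(x|\nu_{ij}+kc)$ with $i\ne j$ becomes $e^{x\operatorname{sgn}(j-i)}$ or $1$ respectively, and heights are then ignored. For the grading of \cite{HLPRS}, the rational limit is $c+xP$, with $P$ the graded permutation. For other gradings it is conjugate to $c+xP$ by a diagonal matrix of signs. We prove scalar identities for the theta function and generic heights. They pass to all the other cases by taking limits.

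An open model consists of a space $\cH=\bigoplus_\nu\cH_\nu$ and operators $\cT_{ij}(u):\cH_\nu\to\cH_{\nu+\hat\imath-\hat\jmath}$ obeying the reflection equation
\begin{equation}\label{RE}
R(u-v)U(u,v)=U(v,u)R(u-v),\qquad
U_{ik}^{jl}(u,v)=\sum_{p,q}\cT_{ip}(u)R_{pk}^{ql}(u+v)\cT_{qj}(v).
\end{equation}
Each $R$ is evaluated at the height of the vector on which it acts. We assume that there is a reference state $\vac\in\cH_{\nu^0}$:
\begin{equation}\label{vac}
\cT_{ij}(u)\vac=0\quad(i>j),\qquad \cT_{ii}(u)\vac=\Lambda_i(u)\vac .
\end{equation}
The functional parameters $\lambda_k$ are defined by the triangular system
\begin{equation}\label{lam}
\Lambda_i(u)=\sum_{k\le i}\lambda_k(u)\,\sigma_{ik}(u)\prod_{s<k}\phi(-c_s|\nu^0_{si}+c_s),
\end{equation}
where $\sigma_{ii}=1$ and $\sigma_{ik}(u)=\theta(c_k)\phi(2u+\rho_{k-1}|\nu^0_{ki}+c_k)/\theta(2u+\rho_k)$ for $k<i$. This extends the shifted diagonal entries of \cite{Skl,BR}. Put
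\[
\alpha_s=\lambda_s/\lambda_{s+1}\quad(1\le s\le N),\qquad \alpha_{N+1}=\lambda_{N+1}/\theta(c).
\]
A finite set $X\subset\mathbb C$ is \emph{generic} if $\cT$ is defined on $X$, no $\lambda_k$ vanishes on $X$, and $\theta(x\pm y+kc)\theta(2x+kc)\ne0$ for distinct $x,y\in X$ and $k\in\mathbb Z$.

We need two classical identities, see \cite{Ros}. If $a_1+\dots+a_4=0$, then
\begin{equation}\label{Wei}
\prod_{i=1}^4\theta(u+a_i)-\prod_{i=1}^4\theta(u-a_i)=\theta(2u)\prod_{i=2}^4\theta(a_1+a_i).
\end{equation}
If $\delta=\sum_s\delta_s$, then
\begin{equation}\label{PF}
\theta(\delta)\prod_s\phi(\delta_s|\mu_s-w)=\sum_i\phi(\delta|\mu_i-w)\,\theta(\delta_i)\prod_{s\ne i}\phi(\delta_s|\mu_{si}).
\end{equation}

\subsection{Notation}

A \emph{point} is a complex number with a colour $s\in\{0,\dots,N+1\}$. We write $z^{(s)}$ for the number $z$ with colour $s$, and $A^s$ for the points of colour $s$ in a set $A$. The \emph{reflection} of a point $x$ of colour $s$ is $x^*=-x-\rho_s$, with the same colour. A colour $1\le s\le N$ is \emph{even} if $d_s=d_{s+1}$, and \emph{odd} otherwise.

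For two points of the same even colour $s$, put
\[
\zeta(x,y)=\frac{\theta(x-y+c_s)}{\theta(x-y)},\qquad \xi(x,y)=\frac{\theta(x+y+\rho_{s-1})}{\theta(x+y+\rho_s)}.
\]
For an odd colour, replace both numerators by $1$. If $x$ has colour $s$ and $y$ has colour $s-1$, put
\[
\zeta(x,y)=\theta(x-y),\qquad \zeta(y,x)=\theta(x-y+c_s),\qquad \xi(x,y)=\xi(y,x)=\theta(x+y+\rho_s).
\]
In all other cases $\zeta=\xi=1$. Let $\omega=\zeta\xi$. When $\zeta$, $\omega$ or $\alpha$ has a set as an argument, we take the product over that set.

We have $\xi(x,y)=\pm\zeta(x^*,y)$, with a sign that depends only on the colours. Therefore
\begin{equation}\label{inv}
\omega(x^*,y)=\omega(x,y).
\end{equation}
The \emph{string} at $z$ is $S_z=\{z^{(0)},\dots,z^{(N+1)}\}$. For $x$ of colour $1\le s\le N$, the product $\zeta(S_z,x)$ equals $\theta(x-z+c_s)\theta(z-x+c_s)$ if $s$ is even, and $\theta(x-z+c_s)$ if $s$ is odd. Computing $\zeta(x,S_z)$ in the same way gives
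\begin{equation}\label{tr}
\zeta(S_z,x)=d_sd_{s+1}\zeta(x,S_z),\qquad \omega(S_z,x)=d_sd_{s+1}\omega(x,S_z).
\end{equation}

Functions of finite sets of points have the associative shuffle product
\[
(F*G)(D)=\sum_{D=A\sqcup B}F(A)G(B)\zeta(A,B).
\]
Let $x^s$ denote a variable of colour $s$. Define $\ell_{a,i}(z)$ on sets $\{x^a,\dots,x^{i-1}\}$ with $x^a=z$, and $r_j(z)$ on sets $\{x^j,\dots,x^{N+1}\}$ with $x^{N+1}=z$, by
\begin{equation}\label{lr}
\ell_{a,i}(z)=\prod_{a<s<i}\phi(x^s-x^{s-1}|\nu_{si}+c_s),\qquad
r_j(z)=\prod_{s>j}\phi(x^s-x^{s-1}|\nu_{sj}+c_s).
\end{equation}
Both vanish on all other sets. Write $\ell_i=\ell_{0,i}$.

In a shuffle product of these functions, heights are placed between the factors and at both ends. From left to right, the height drops by $\hat\imath$ across $\ell_{a,i}$ and rises by $\hat\jmath$ across $r_j$. In \eqref{lr}, each $\ell$ uses the height on its left and each $r$ the height on its right.

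\section{Bethe vectors}\label{s3}

A \emph{segment} is a set $\{x^{(a)},\dots,x^{(b)}\}$ with $1\le a\le b\le N$. A \emph{configuration} $\bt$ is a union of segments whose values $x$ are distinct and form a generic set. Ordinary sets of Bethe parameters have $a=b$ throughout. Longer segments are produced by the action formula, as in \cite{HLPRS}. The height of $\bt$ is
\[
\nu(\bt)=\nu^0+\sum_s\#\bt^s\,(\hat s-\widehat{s+1}).
\]

\begin{Def}
A \emph{signed partition} $(\bv,D)\vdash\bw$ consists of a subset $\bv\subset\bw$ and a set $D$ which contains, for each $t\in\bw\setminus\bv$, either $t$ or $t^*$. Its weight is
\[
W(D)=\prod_{x\in D}\mathsf a(x)\prod_{\{x,y\}\subset D}\xi(x,y),
\]
where the second product is over unordered pairs. Here $\mathsf a=1$ in colour $0$, and for $t\in\bw$ of colour $s\ge1$,
\[
\mathsf a(t)=\frac{\alpha_s(t)}{\theta(2t+\rho_s)},\qquad \mathsf a(t^*)=\frac{-1}{\theta(2t+\rho_{s-1})}.
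\]
\end{Def}

\begin{lemma}\label{pin}
Let $(\bv,D)\vdash\bw$ and $D=D_1\sqcup D_2$, with $\omega(\bv,D)W(D)\zeta(D_1,D_2)\ne0$. Suppose that $x=z^{(s)}$ and $y=z^{(s+1)}$ lie in $\bw$. Then $x\in D_2$ implies $y\in D_2$, and $y^*\in D_2$ implies $x^*\in D_2$.
\end{lemma}

\begin{proof}
Any other placement produces one of the factors $\zeta(y,x)$, $\zeta(x^*,y^*)$, $\xi(x,y^*)$. All three are zero.
\end{proof}

Take $D_1=\varnothing$. In a nonzero term, a segment or string can lose only an unreflected upper part and a reflected lower part. Hence $\bv$ is a configuration in every nonzero term below. Terms with zero coefficient are omitted.

Put $\BB(\varnothing)=\vac$. If $a$ is the lowest colour in $\bt$, choose $z\in\bt^a$ and define
\begin{equation}\label{rec}
\Gamma\,\BB(\bt)=\sum_{j>a}\cT_{aj}(z)\sum_{(\bv,C)\vdash\bt}\omega(\bv,C)\,W(C)\,\ell_{a,j}(z)(C)\,\BB(\bv).
\end{equation}
The function $\ell_{a,j}$ is taken at the height $\nu(\bv)$. With $\nu=\nu(\bt)$, the nonzero scalar $\Gamma$ is
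\[
\Gamma=\lambda_a(z)\frac{\theta(c_a)\theta(2z+\rho_{a-1})}{\theta(2z+\rho_a)}
\prod_{s<a}\phi(-c_s|\nu_{sa}+c_s)
\prod_{x\in\bt^a\setminus z}\frac{\theta(x-z+c_a)\theta(x+z+\rho_{a-1})}{\theta(x-z)\theta(x+z+\rho_a)}.
\]
By lemma~\ref{pin}, the value $z$ does not occur in $\bv$. The coefficients of \eqref{rec} are regular when parameters of different colours coincide, so vectors with long segments are specializations of the ordinary ones. We show in appendix~\ref{B} that $\BB(\bt)$ does not depend on the choices of $z$.

\section{Multiple actions}\label{s4}

In this section $\bt$ is a configuration. The numbers $z_1,\dots,z_p$ (or the single number $z$) and the values of $\bt$ are distinct and form a generic set. We begin with one entry.

\begin{lemma}\label{single}
For all $i,j$,
\begin{equation}\label{one}
\cT_{ij}(z)\BB(\bt)=\frac{d_j}{\omega(\bt,S_z)}\sum_{(\bv,D)\vdash\bt\cup S_z}\BB(\bv)\,\omega(\bv,D)\,W(D)\,\bigl(\ell_i(-z)*r_j(z)\bigr)(D).
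\end{equation}
The rightmost height in the shuffle product is $\nu(\bt)$.
\end{lemma}

For rational $\gl(2)$ this gives $\cT_{12}(z)\BB(\bt)=2cz\lambda_2(z)\BB(\bt\cup z)$, so the vectors are those of \cite{Skl}. It also gives Sklyanin's relation
\begin{multline*}
\cT_{11}(z)\cT_{12}(t)\vac=\lambda_1(z)\frac{(t-z+c)(t+z)}{(t-z)(t+z+c)}\cT_{12}(t)\vac\\
+\Bigl(\frac{2ct\,\lambda_1(t)}{(2t+c)(z-t)}-\frac{c\,\lambda_2(t)}{z+t+c}\Bigr)\cT_{12}(z)\vac .
\end{multline*}

Write $S_k=S_{z_k}$, and let $S'_k$ be $S_k$ with its point of colour $0$ reflected. Our main result is the following.

\begin{thm}\label{main}
Let $\cT$ satisfy \eqref{RE} and \eqref{vac}, in the face case or in either vertex case. Put $\bw=\bt\cup S_1\cup\dots\cup S_p$. For arbitrary indices $i_k,j_k$,
\begin{multline}\label{multi}
\cT_{i_1j_1}(z_1)\cdots\cT_{i_pj_p}(z_p)\BB(\bt)=\frac1{\mathcal N}\sum_{(\bv,D)\vdash\bw}\BB(\bv)\,\omega(\bv,D)\,W(D)\\
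\times\bigl(\ell_{i_1}(-z_1)*r_{j_1}(z_1)*\cdots*\ell_{i_p}(-z_p)*r_{j_p}(z_p)\bigr)(D),
\end{multline}
where the rightmost height is $\nu(\bt)$ and
\[
\mathcal N=\prod_{k}d_{j_k}\,\omega(\bt,S_k)\prod_{k<l}d_{i_l}d_{j_l}\,\omega(S_k,S'_l).
\]
\end{thm}

\textsl{Remark.} Only partitions with $D^0=\{-z_k\}$, $D^{N+1}=\{z_k\}$ and
\[
\#D^s=\#\{k:i_k>s\}+\#\{k:j_k\le s\}
\]
contribute. Every term is finite, so no limits have to be taken. The functional parameters enter only through $W$.

Lemma~\ref{single} and theorem~\ref{main} are proved together in appendix~\ref{B}. The proof rests on the next lemma, which is proved in appendix~\ref{A}.

\begin{lemma}\label{ex}
Let $x=x_2-x_1$. With the same outer heights on both sides,
\begin{align}
\theta(c+d_1x)\,\ell_i(x_2)*\ell_k(x_1)&=\sum_{j,l}R_{ik}^{jl}(x)\,\ell_j(x_1)*\ell_l(x_2),\label{ll}\\
\theta(c+d_{N+1}x)\,d_l\,r_l(x_2)*r_j(x_1)&=\sum_{i,k}R_{ik}^{jl}(x)\,d_k\,r_k(x_1)*r_i(x_2),\label{rr}\\
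\theta(x)\,d_k\,\ell_k(x_1)*r_l(x_2)&=\sum_{i,j}R_{ik}^{jl}(x)\,r_i(x_2)*\ell_j(x_1).\label{mix}
\end{align}
Here $R$ is taken at the left height in \eqref{ll}, at the right height in \eqref{rr}, and at the height between $r_i$ and $\ell_j$ in \eqref{mix}.
\end{lemma}

For equal factors the shuffle product reduces to determinants. Let
\[
\mathcal K(\bar y|\bar x)=\frac{\prod_{a,b=1}^p(y_a-x_b)(y_a-x_b+c)}{\prod_{a<b}(y_b-y_a)(x_a-x_b)}\det\Bigl[\frac1{(y_a-x_b)(y_a-x_b+c)}\Bigr].
\]
This is $c^{-p}\prod_{a,b}(y_a-x_b)$ times the Izergin determinant $K(\bar y|\bar x)$ of \cite{HLPRS}.

\begin{cor}\label{ize}
In the rational vertex case with $n=0$ and $i\ne j$,
\begin{multline*}
\cT_{ij}(z_1)\cdots\cT_{ij}(z_p)\BB(\bt)=\frac1{\mathcal N}\sum\BB(\bv)\,\omega(\bv,D)\,W(D)\,\zeta(A,B)\\
\times\prod_{s=1}^{i-1}\mathcal K(A^s|A^{s-1})\prod_{s=j}^N\mathcal K(B^{s+1}|B^s).
\end{multline*}
The sum is over $(\bv,D)\vdash\bw$ and $D=A\sqcup B$ with $A^0=\{-z_k\}$ and $B^{N+1}=\{z_k\}$. The set $A$ consists of $p$ points of each colour $s<i$, and $B$ of $p$ points of each colour $s\ge j$.
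\end{cor}

\begin{proof}
By \eqref{mix}, $\ell_i$ and $r_j$ commute, so all the $\ell_i$ can be moved to the left. Iterating the summation formula (B.2) of \cite{HLPRS} gives
\[
\sum_{\pi\in\mathfrak S_p}\prod_{a<b}\frac{y_{\pi a}-y_{\pi b}+c}{y_{\pi a}-y_{\pi b}}(y_{\pi a}-x_b)(y_{\pi b}-x_a+c)=\mathcal K(\bar y|\bar x).
\]
The right side is symmetric in $\bar x$. We may therefore apply this to $\ell_i*\cdots*\ell_i$ in the colours $i-1,\dots,1$ in turn. For $r_j*\cdots*r_j$, use the colours $j,\dots,N$ and the symmetry $\mathcal K(-\bar x|-\bar y)=\mathcal K(\bar y|\bar x)$.
\end{proof}

\section{Results for periodic models}\label{s5}

A periodic model has two heights, and $T_{ij}(u)$ maps $\cH_{\nu,\nu'}$ to $\cH_{\nu-\hat\imath,\nu'-\hat\jmath}$. On $\cH_{\nu,\nu'}$ the $RTT$ relation reads
\begin{equation}\label{RTT}
R(u-v|\nu)U(u,v)=U(v,u)R(u-v|\nu'),\qquad U_{ik}^{jl}(u,v)=T_{kl}(u)T_{ij}(v).
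\end{equation}
The signs of the graded tensor product are absorbed in the entries. The reference state is a family $\vac\in\cH_{\nu,\nu'}$ with fixed difference $\nu'-\nu$. It satisfies $T_{ij}(u)\vac=0$ for $i>j$ and $T_{ii}(u)\vac=d_i\lambda_i(u)\vac$, with $\lambda_i$ independent of the heights. Bethe vectors are families as well. With $a$ and $z$ as in \eqref{rec}, they are defined by
\begin{multline}\label{recp}
\theta(c_a)\lambda_a(z)\prod_{x\in\bt^a\setminus z}\frac{\theta(x-z+c_a)}{\theta(x-z)}\,\BB(\bt)\\
=\sum_{j>a}d_jT_{aj}(z)\sum_{\bt=\bv\sqcup C}\zeta(\bv,C)\,\alpha(C)\,\ell_{a,j}(z)(C)\,\BB(\bv).
\end{multline}
Here $\alpha(x)=\alpha_s(x)$ in colour $s$, and $\ell_{a,j}$ is taken at the second height of $\BB(\bv)$.

\begin{thm}\label{per}
Let $\BB(\bt)\in\cH_{\nu,\nu'}$, and let $z_k$ and $\bw$ be as in section~\ref{s4}. Then
\begin{multline}\label{multip}
T_{i_1j_1}(z_1)\cdots T_{i_pj_p}(z_p)\BB(\bt)=\frac1{\mathcal N'}\sum_{\bw=A\sqcup\bv\sqcup B}\BB(\bv)\,\zeta(A,\bv)\zeta(A,B)\zeta(\bv,B)\,\alpha(B)\\
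\times\bigl(\ell_{i_p}(z_p)*\cdots*\ell_{i_1}(z_1)\bigr)(A)\ \bigl(r_{j_1}(z_1)*\cdots*r_{j_p}(z_p)\bigr)(B).
\end{multline}
The first product has left height $\nu$, the second has right height $\nu'$, and
\[
\mathcal N'=\prod_k\zeta(\bt,S_k)\prod_{k<l}d_{j_l}\gamma_{kl},\qquad
\gamma_{kl}=d_1\theta(z_k-z_l+c_1)\,\zeta(S_k,S_l\setminus z_l^{(0)}).
\]
\end{thm}

The proof is in section~\ref{Bper}. To compare with \cite{HLPRS}, take the rational vertex case with $n=0$ and multiply $\BB(\bt)$ by $c^{\#\bt}/\prod_s\zeta(\bt^s,\bt^{s+1})$. For $p=1$, formula \eqref{multip} becomes Lemma~4.1 of \cite{HLPRS}, with $(A,\bv,B)=(\bw_{\rm I},\bw_{\rm II},\bw_{\rm III})$. Appendix~\ref{B} shows that the single action formula implies \eqref{recp}, so the Bethe vectors are the same. For equal factors, the summation in the proof of corollary~\ref{ize} turns \eqref{multip} into Proposition~4.1 of \cite{HLPRS}.

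\section*{Conclusion}

The multiple action formula holds for reflecting and for periodic boundary conditions, with any of the three types of $\gl(m|n)$ $R$-matrix. The terms of \eqref{multi} with $\bv=\varnothing$ give the vacuum expectation value of any product of double-row entries at generic arguments.

We have not treated boundaries of twisted Yangian type or models without a reference state. We have also not compared the vectors \eqref{rec} with the trace formula of \cite{BR}.

\appendix

\section{Proof of lemma~\ref{ex}}\label{A}

The quasi-periodicity of a theta function of order two prescribes the sum of its two zeros modulo periods. If such a function vanishes at two distinct points with a different sum, it is zero.

For $k\ne l$ put $\kappa=\nu_{kl}$, $\beta=\phi(c|\kappa)\phi(-c|\kappa)$ and
\[
\mathsf R(x)=\begin{pmatrix}\theta(c)\phi(x|\kappa)&d_k\beta\,\theta(x)\\ d_k\theta(x)&\theta(c)\phi(x|-\kappa)\end{pmatrix}.
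\]
For $k<l$ this is the block of $R$ with indices $kl,lk$. For $k=l$ put $\mathsf R(x)=\theta(c+d_kx)$. In both cases $\mathsf R(0)=\theta(c)$, and \eqref{Wei} gives
\begin{equation}\label{uni}
\mathsf R(x)\mathsf R(-x)=\theta(c+x)\theta(c-x).
\end{equation}
We say that a column $F(x_1,x_2)$ has property $P_s$ if
\[
\theta(c+d_sx)F(x_2,x_1)=\mathsf R(x)F(x_1,x_2),\qquad x=x_2-x_1 .
\]

\paragraph{The initial column.}
For $k=l$, the constant $F=1$ has property $P_k$. For $k\ne l$, so does
\begin{equation}\label{base}
F(x_1,x_2)=\begin{pmatrix}\theta(w-x_1+c_k)\,\phi(w-x_2|\kappa)\\ \theta(w-x_2)\,\phi(w-x_1|\kappa+c_k)\end{pmatrix}.
\end{equation}
Indeed, all terms have order two in $w$, with sum of zeros $x_1+x_2-c_k-\kappa$. Substitution verifies the relation at $w=x_2$ and at $w=x_1-c_k$.

\paragraph{Lowering the colour.}
Let $s\ne k,l$, let $y_1,y_2$ have colour $s$, and let $F(y_1,y_2)$ have property $P_{s+1}$. Let $M(y_1,y_2)$ be the diagonal matrix whose entries, for $(i,j)=(k,l),(l,k)$, are
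\[
\theta(y_1-x_2)\theta(y_2-x_1+c_s)\,\phi(y_1-x_1|\nu_{si}+c_s)\,\phi(y_2-x_2|\nu_{sj}+c_s+\delta_{ij}c_j).
\]
Write $\operatorname{Sym}$ for the sum over the two orders of $y_1,y_2$. We claim that
\begin{equation}\label{step}
F'(x_1,x_2)=\operatorname{Sym}\,\zeta(y_1,y_2)M(y_1,y_2)F(y_1,y_2)
\end{equation}
has property $P_s$.

Put $y=y_2-y_1$. For either parity of $s$ there is a scalar $e=e(y)$ such that
\begin{equation}\label{e}
\zeta(y_2,y_1)=e\,\theta(c+d_{s+1}y),\qquad \zeta(y_1,y_2)=-e\,\theta(c-d_sy).
\end{equation}
Hence $F'=e\,\theta(y)Z(x_1,x_2)F(y_1,y_2)$, where
\[
Z(x_1,x_2)=\frac{M(y_2,y_1)\mathsf R(y)-\theta(c-d_sy)M(y_1,y_2)}{\theta(y)}.
\]
It suffices to show that $\Delta=\theta(c+d_sx)Z(x_2,x_1)-\mathsf R(x)Z(x_1,x_2)$ vanishes.

The matrix $Z$ has no pole at $y=0$. The entries of its column $(i,j)$ have order two in $y_1$ and in $y_2$. The sums of zeros are $x_1+x_2-2c_s-\nu_{si}$ and $x_1+x_2-c_s-\nu_{sj}-\delta_{ij}c_j$ respectively. Substitution gives
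\[
Z(x_1,x_2)=\begin{cases}
d_s\theta(c+x)\theta(c-x),&(y_1,y_2)=(x_1,x_2),\\
d_s\theta(c+d_sx)\mathsf R(-x),&(y_1,y_2)=(x_2,x_1),\\
0,&(y_1,y_2)=(x_1-c_s,x_1)\text{ or }(x_2-c_s,x_2).
\end{cases}
\]
By \eqref{uni}, $\Delta$ vanishes at these four points. For $y_2=x_1$ and for $y_2=x_2$ it thus has two zeros in $y_1$ with the wrong sum, so it vanishes for all $y_1$. The same argument in $y_2$ gives $\Delta=0$.

\paragraph{Relations \eqref{ll} and \eqref{rr}.}
Let $k\le l$. Compute the products $\ell_k*\ell_l$ and $\ell_l*\ell_k$ from the highest colour downwards. The factors involving colours $\ge k$ give the initial column, up to a common factor. Each of the colours $k-1,\dots,1$ then applies \eqref{step}. The result has property $P_1$, which is \eqref{ll}.

Now negate all points, replace the colour $s$ by $N+1-s$, and reverse the sequences $(d_i)$ and $(\nu_i)$. This reverses the shuffle product and turns $\ell$ into $r$. Reversing the order of the indices transposes \eqref{R} and replaces $d_{\min(i,j)}$ by $d_{\max(i,j)}=d_id_jd_{\min(i,j)}$. Thus \eqref{ll} becomes \eqref{rr}.

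\paragraph{Relation \eqref{mix}.}
For $k<l$ it says $\ell_k*r_l=r_l*\ell_k$. This holds because the two factors have no equal or adjacent colours, $\ell_k$ does not involve $\nu_l$, and $r_l$ does not involve $\nu_k$.

For $k=l$ there is one point $x^s$ of each colour. Let $\nu$ be the outer height. The relation is then \eqref{PF} multiplied by $\theta(c)$, with $\delta_s=x^s-x^{s-1}$, $\mu_s=\nu_s+c_s$ and $w=\nu_k$.

For $k>l$, let $\nu$ be the height between $r_l$ and $\ell_k$. We must show that $\ell_k*r_l=d_kd_l\beta\,r_l*\ell_k$. In these two products the colours $\ge k$ again give \eqref{base}, and the colours $k-1,\dots,l+1$ apply \eqref{step}. We reach a column $F=(F_1,F_2)$ with property $P_{l+1}$, depending on the points $y_1,y_2$ of colour $l$. Let $x_0$ be the point of colour $l-1$. Up to a common factor, the two products are
\begin{align*}
Q_1&=\operatorname{Sym}\,\zeta(y_1,y_2)\,\phi(y_1-x_0|-\kappa)\,\theta(y_2-x_0+c_l)F_1,\\
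Q_2&=\operatorname{Sym}\,\zeta(y_1,y_2)\,\theta(y_1-x_0)\,\phi(y_2-x_0|c_l-\kappa)F_2 .
\end{align*}
Both have order two in $x_0$, with sum of zeros $y_1+y_2+c_l-\kappa$. At $x_0=y_1$, formula \eqref{e} gives $Q_2=e\,\theta(y)(\mathsf R(y)F)_2$ and
\[
Q_1=e\,d_l\bigl[\mathsf R(-y)_{11}(\mathsf R(y)F)_1-\theta(c+y)\theta(c-y)F_1\bigr].
\]
By \eqref{uni}, the last expression is $d_kd_l\beta Q_2$. By symmetry the same holds at $x_0=y_2$, and hence for all $x_0$.\qed

\section{Proof of the action formulas}\label{B}

Fix a generic set $X$. Let $\mathcal M$ have a basis of symbols $[\bt]$, one for each configuration with values in $X$. Then
\begin{equation}\label{dim}
\dim\mathcal M=\bigl(1+N(N+1)/2\bigr)^{\#X}.
\end{equation}
For $z\in X$ not occurring in $\bt$, \emph{define} $\cT_{ij}(z)[\bt]$ by \eqref{one}, with symbols in place of Bethe vectors. We first show that these operators satisfy \eqref{multi}, \eqref{RE}, \eqref{vac} and \eqref{rec}.

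\subsection{Products}\label{Bprod}

We prove \eqref{multi} in $\mathcal M$ by induction on $p$. Let $(\bv',D')$ be a partition produced by the last $p-1$ factors, and let $(\bv,D_1)\vdash\bv'\cup S_1$. Put $D=D_1\cup D'$. By \eqref{inv},
\begin{equation}\label{glue}
\omega(\bv,D)W(D)\zeta(D_1,D')=\omega(\bv,D_1)W(D_1)\cdot\omega(\bv',D')W(D')\cdot\omega(S_1,D').
\end{equation}
Apart from its points of colours $0$ and $N+1$, the set $\bv'\cup D'$ agrees with $\bt\cup S_2\cup\dots\cup S_p$ up to reflections. The $l$-th factor contributes to $D'$ the colours $s<i_l$ and $s\ge j_l$. So \eqref{inv} and \eqref{tr} give
\begin{equation}\label{norm}
\omega(\bv',S_1)\,\omega(S_1,D')=\omega(\bt,S_1)\prod_{l>1}d_{i_l}d_{j_l}\,\omega(S_1,S'_l).
\end{equation}
Acting with $\cT_{i_1j_1}(z_1)$ therefore gives exactly those terms of \eqref{multi} in which $D'$ contains no point of $S_1$, reflected or not. The other terms vanish by lemma~\ref{pin}, since both ends of $S_1$ are assigned to $D_1$.

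\subsection{The reflection equation and the reference state}\label{BRE}

Apply \eqref{multi} to $\cT_{ip}(z_1)\cT_{qj}(z_2)$. The sign in $\mathcal N$ is $d_pd_q$, which equals $d_kd_l$ whenever $R_{pk}^{ql}\ne0$. By \eqref{mix}, the vector $U_{ik}^{jl}(z_1,z_2)[\bt]$ is the sum over partitions of
\[
\frac{d_l}{\omega(S_1,S_2')}\,\ell_i(-z_1)*\ell_k(-z_2)*r_l(z_1)*r_j(z_2),
\]
multiplied by factors that are symmetric in $z_1,z_2$ and independent of the indices. By \eqref{ll} and \eqref{rr}, equation \eqref{RE} reduces to
\begin{equation}\label{scal}
\frac{\omega(S_1,S'_2)}{\theta(c+d_1x)}=\frac{\omega(S_2,S'_1)}{\theta(c+d_{N+1}x)},\qquad x=z_1-z_2 .
\end{equation}
Up to a symmetric factor,
\begin{equation}\label{asym}
\omega(S_1,S_2')\ \propto\ \theta(c_1+x)\,\theta(c_{N+1}-x)\prod_{s\ \rm odd}\theta(c_s-x).
\end{equation}
Over the odd colours, the numbers $c_s$ alternate as $c_1,-c_1,\dots$. So \eqref{asym} is even in $x$ if $d_1=d_{N+1}$. Otherwise it is $\theta(c+d_1x)$ times an even function. In both cases \eqref{scal} follows.

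For $i>j$ we have $\cT_{ij}(z)[\varnothing]=0$, since $D$ would need two points of colour $j$. Let $i=j$. By lemma~\ref{pin}, $D$ is one of the sets $Y_k$, $1\le k\le N+1$, obtained from $S_z$ by reflecting the colours below $k$. The definition of $W$ gives
\begin{equation}\label{WY}
W(Y_k)=d_k\lambda_k(z)/\theta(2z+\rho_k).
\end{equation}
On any set with one point $x^s$ of each colour, and with $\delta_s=x^s-x^{s-1}$,
\begin{equation}\label{diag}
\ell_i*r_i=\theta(\delta_i+c_i)\prod_{s\ne i}\phi(\delta_s|\nu_{si}+c_s).
\end{equation}
On $Y_k$ we have $\delta_s=-c_s$ for $s<k$, $\delta_k=2z+\rho_{k-1}$, and $\delta_s=0$ for $s>k$. The terms with $k>i$ vanish, and the others sum to \eqref{lam}. So $[\varnothing]$ satisfies \eqref{vac}.

\subsection{The recursion}\label{Brec}

Let $\{z^{(a)},\dots,z^{(b)}\}$ be the segment of $\bt$ chosen in \eqref{rec}. Move it to a nearby generic value $y$, with $\lambda_k(y):=\lambda_k(z)$, and call the result $\bt_y$. Let $E(y)$ be the right side of \eqref{rec} in $\mathcal M$ with $\bt_y$ and $\ell_{a,j}(y)$, but with the operators still at $z$. Its symbols do not contain $y$, and its coefficients are continuous at $y=z$. We must show that $E(y)\to\Gamma[\bt]$.

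We combine the two partitions using \eqref{glue} and lemma~\ref{pin}. By \eqref{tr}, $\omega(\bv,S_z)\omega(S_z,C)=d_ad_j\omega(\bt_y,S_z)$. Hence
\[
E(y)=\frac{d_a}{\omega(\bt_y,S_z)}\sum[\bv]\,\omega(\bv,A\cup D)\,W(A\cup D)\,\zeta(A,D)\,\ell_a(-z)(A)\,\Sigma(D).
\]
The sum is over $(\bv,A\cup D)\vdash\bt_y\cup S_z$. The set $D=\{x^a,\dots,x^{N+1}\}$ has $x^a=y$ and $x^{N+1}=z$. Since $z^{(a)}\in\bv$, lemma~\ref{pin} forces $A=\{z^{(s)*}:s<a\}$. With $\mu_s=\nu(\bt)_s+c_s$, the last factor is
\[
\Sigma(D)=\sum_{j>a}\bigl(r_j(z)*\ell_{a,j}(y)\bigr)(D)=\sum_{j>a}\theta(\delta_j)\prod_{s>a,\ s\ne j}\phi(\delta_s|\mu_{sj}).
\]
As $\sum_s\delta_s=z-y$, identity \eqref{PF} shows that $\Sigma(D)$ vanishes at $y=z$.

By lemma~\ref{pin}, $D$ contains $y^{(a)},\dots,y^{(b)}$, so $\bv$ contains $z^{(a)},\dots,z^{(b)}$. The only singular factors at $y=z$ are the $b-a+1$ simple poles $\zeta(z^{(s)},y^{(s)})$. They are cancelled by $\Sigma(D)$ and the $b-a$ zeros $\zeta(z^{(s+1)},y^{(s)})$, $a\le s<b$. If $z^{(b+1)}\in\bv$ there is one more zero, and the term tends to $0$.

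By lemma~\ref{pin} again, one term remains. It has $x^s=z$ for all $s>b$, so that $\bv=\bt$ and $\Sigma(D)=\theta(z-y)$. As $y\to z$ we have $A\cup D\to Y_a$, and
\begin{gather*}
\frac{\theta(z-y)\,\omega(\bt,D)}{\omega(\bt_y,S_z)}\to\frac1{\theta(2z+\rho_a)}\prod_{x\in\bt^a\setminus z}\frac1{\theta(x-z)\theta(x+z+\rho_a)},\\
\omega(\bt,A)=\prod_{x\in\bt^a}\theta(x-z+c_a)\theta(x+z+\rho_{a-1}),\\
W(A\cup D)\,\zeta(A,D)\to d_a\lambda_a(z),\qquad \ell_a(-z)(A)=\prod_{s<a}\phi(-c_s|\nu(\bt)_{sa}+c_s).
\end{gather*}
The product of these four factors and $d_a$ is $\Gamma$, as required.

\subsection{Ordering of words}\label{Bord}

Consider formal words $\cT_{i_1j_1}(x_1)\cdots\cT_{i_kj_k}(x_k)\vac$ with distinct arguments in $X$. Let $\mathcal U$ be their span modulo \eqref{RE}, applied to adjacent letters, and \eqref{vac}.

\begin{lemma}\label{pbw}
$\dim\mathcal U\le\dim\mathcal M$.
\end{lemma}

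\begin{proof}
Give $\cT_{ij}$ the degree $2^j-2^i$. Relations \eqref{RE} are homogeneous, and a nonzero degree determines $(i,j)$. Call a two-letter word \emph{good} if its left degree is at least its right degree. Fix two arguments $u,v$ and an initial height $\nu$. Let $G$ be the span, modulo \eqref{RE}, of the good words with these arguments in either order. We claim that $G$ contains every two-letter word.

For $k\ne l$, the entry $U_{ik}^{jl}$ is a nonzero multiple of $\cT_{il}\cT_{kj}$. For $k=l$, put $\mu=\nu-\hat\jmath$. Then
\[
U_{ik}^{jk}=\sum_pC_{kp}\,\cT_{ip}\cT_{pj},\qquad C_{kp}=\theta(c)\,\phi(u+v|\mu_{pk}+c_p),
\]
including the term $p=k$. The Frobenius determinant formula \cite{Ros} gives
\begin{equation}\label{Fro}
\det[C_{kp}]_{k,p\le b}=\pm\theta(u+v)^{b-1}\theta(u+v+\rho_b)\prod_{p<q\le b}\frac{\theta(\mu_{pq})\,\theta(\mu_{pq}+c_p-c_q)}{\theta(\mu_{pq}+c_p)\,\theta(\mu_{pq}-c_q)}\ne0 .
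\end{equation}
In the vertex cases the last product is $1$.

Call $U_{ik}^{jl}$, with either order of arguments, \emph{regular} if $\cT_{il}\cT_{kj}$ is good. This means $(2^k-2^i)+(2^l-2^j)\ge0$. Equation \eqref{RE} splits into blocks with rows $ik,ki$ and columns $jl,lj$. Each block has a regular row if $|2^k-2^i|\ge|2^l-2^j|$, and a regular column otherwise. The off-diagonal entries of $R$ in a block are nonzero, so this row or column of \eqref{RE} can be solved for the other one. Thus every entry of $U$ is a combination of regular entries of its block.

We now show by induction on $i+j$ that $\cT_{ip}\cT_{pj}\in G$ for all $p$. This word fails to be good exactly when $2^{p+1}<2^i+2^j$, say for $p\le b$. For $k\le b$ the entry $U_{ik}^{jk}$ is not regular. The regular entries of its block are multiples of good words, except for $U_{ki}^{ki}$ when $i=j$. In that case $k<i$, so $U_{ki}^{ki}\in G$ by induction. Hence $U_{ik}^{jk}\in G$ for all $k\le b$, and \eqref{Fro} completes the inductive step. It follows that all regular entries of $U$ lie in $G$, and therefore all entries do. This proves the claim.

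Replacing a pair that is not good by good pairs lowers the sum of position times degree over the letters of a word. So $\mathcal U$ is spanned by words whose degrees do not increase from left to right. If the last degree is not positive, \eqref{vac} kills or shortens the word. Letters of equal positive degree commute up to a nonzero scalar, by the one-element block of \eqref{RE}. A spanning word is therefore fixed by assigning to each $x\in X$ a pair $i<j$ or nothing. The number of such assignments is \eqref{dim}.
\end{proof}

\subsection{End of the proof of lemma~\ref{single} and theorem~\ref{main}}\label{Bend}

Let $X$ consist of the $z_k$ and the values of $\bt$. By section~\ref{BRE}, applying words to $[\varnothing]$ defines a linear map $\pi:\mathcal U\to\mathcal M$. With any choices of $z$, the recursion \eqref{rec} defines elements $\BB(\bv)\in\mathcal U$ that use only the values of $\bv$ as arguments. By section~\ref{Brec} and induction, $\pi\BB(\bv)=[\bv]$. So $\pi$ is onto, and by lemma~\ref{pbw} it is an isomorphism.

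Hence the vectors $\BB(\bv)$ are independent of the choices and form a basis of $\mathcal U$. The two sides of \eqref{multi} lie in $\mathcal U$, and by section~\ref{Bprod} they have the same image under $\pi$. They are therefore equal. Evaluating words in $\cH$ finishes the proof.\qed

\subsection{Proof of theorem~\ref{per}}\label{Bper}

The symbols now carry a pair of heights, and the operators on them are defined by \eqref{multip} with $p=1$. No points are reflected. Lemma~\ref{pin} is replaced by a simpler rule: since $\zeta(z^{(s+1)},z^{(s)})=0$, the point $z^{(s+1)}$ never lies in a block to the left of $z^{(s)}$. The steps above change as follows.

\emph{Products.} Let $(A',\bv',B')$ be produced by the last $p-1$ factors. The extra factor in \eqref{glue} is $\zeta(A',S_1)\zeta(S_1,B')$. By \eqref{tr}, identity \eqref{norm} becomes
\[
\zeta(\bv',S_1)\,\zeta(A',S_1)\,\zeta(S_1,B')=\zeta(\bt,S_1)\prod_{l>1}d_{j_l}\gamma_{1l}.
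\]
The rule keeps $S_1$ out of $A'$ and $B'$. This gives \eqref{multip} for symbols.

\emph{Relations.} The entry $U_{ik}^{jl}(z_1,z_2)$ corresponds to $d_j\gamma_{12}^{-1}$ times the product of $\ell_i(z_2)*\ell_k(z_1)$ and $r_l(z_1)*r_j(z_2)$. The sign $d_jd_l$ is constant on each block, and $\gamma_{12}$ has the form \eqref{asym}. So \eqref{ll} and \eqref{rr} give \eqref{RTT}. On $[\varnothing]$, the operator $T_{ij}$ has no terms if $i>j$, and $T_{ii}$ has the single term $\theta(c_i)\lambda_i/\theta(c)=d_i\lambda_i$.

\emph{Recursion.} In section~\ref{Brec}, now $A=\{z^{(s)}:s<a\}$. The sum $\Sigma(D)$ and the count of zeros and poles are unchanged. The remaining term has coefficient
\[
d_a\,\frac{\theta(z-y)\,\zeta(\bt,D)}{\zeta(\bt_y,S_z)}\,\zeta(A,\bt)\,\zeta(A,D)\,\alpha(D).
\]
The fraction tends to $\prod_{x\in\bt^a\setminus z}\theta(x-z)^{-1}$, and $\zeta(A,D)\alpha(D)\to d_a\lambda_a(z)$. The limit is the scalar on the left of \eqref{recp}.

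\emph{Dimension.} Every entry of $U$ is now a single word, so the row and column argument of lemma~\ref{pbw} orders all pairs. For each fixed final height $\nu'$, the ordered words and the symbols are both counted by \eqref{dim}. Section~\ref{Bend} then applies for each $\nu'$.\qed

\section{Eigenvector property in the face case}\label{C}

Let the parameters of $\bt$ have distinct values, and put $\nu=\nu(\bt)$. Fix a boundary parameter $\eta$ and set $b_s=\nu_s-\eta$. On $\cH_\nu$ consider the transfer matrix
\[
\mathfrak t(z)=\sum_id_i\,\phi(2z+\rho_{N+1}|b_i-z)\prod_{s\ne i}\phi(c_s|\nu_{si})\,\cT_{ii}(z).
\]
For $n=0$ and fundamental chains, compare \cite{YS}. We assume that the denominators below are nonzero.

\begin{prop}
Put $\mathcal E(x)=\mathsf a(x)\,\omega(\bt\setminus t,x)$ for $t\in\bt$ and $x\in\{t,t^*\}$. Suppose that the Bethe equations
\begin{equation}\label{BE}
\sum_{x\in\{t,t^*\}}\mathcal E(x)\frac{\theta(x+\rho_s+b_s)}{\theta(x+\rho_{s+1}+b_{s+1})}=0
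\end{equation}
hold for all $s$ and all $t\in\bt^s$. Then $\mathfrak t(z)\BB(\bt)=\tau(z)\BB(\bt)$ for generic $z$, where
\[
\tau(z)=\sum_{k=1}^{N+1}d_k\lambda_k(z)\frac{\theta(2z+\rho_{N+1})}{\theta(2z+\rho_k)}\,\frac{\omega(\bt,Y_k)}{\omega(\bt,S_z)}\,\phi(2z+\rho_k|b_k-z)\prod_{s>k}\phi(c_s|b_s-z).
\]
\end{prop}

\begin{proof}
Use \eqref{diag}, and apply \eqref{PF} with $\delta_s+c_s$ in place of $\delta_s$, $\mu=\nu$ and $w=z+\eta$. This shows that $\mathfrak t(z)$ acts by \eqref{one} with $d_j\,\ell_i*r_j$ replaced by
\[
\theta(2z+\rho_{N+1})\prod_s\phi(\delta_s+c_s|b_s-z).
\]
By \eqref{WY}, the terms $D=Y_k$ give $\tau(z)\BB(\bt)$.

In any other term, $\bv$ is obtained from $\bt$ by replacing points $t^k,\dots,t^l$ of consecutive colours by $z$. The set $D$ has $x^{k-1}=z^{(k-1)*}$, $x^{l+1}=z$, and $x^s\in\{t^s,t^{s*}\}$ for $k\le s\le l$. Fix $\bv$, and discard all factors that do not depend on these choices of reflection. We have
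\[
\omega(\bv,x^s)=\frac{\omega(\bt\setminus t^s,x^s)\,\omega(S_z,x^s)}{\omega(x^{s-1},x^s)\,\omega(x^{s+1},x^s)}.
\]
The factor $\omega(S_z,x^s)$ is invariant under reflection. So is $\theta(x^s-z)\theta(x^s+z+\rho_s)$. For adjacent colours, $\zeta(x,y)\zeta(y,x)\xi(x,y)\xi(x^*,y^*)$ is invariant under reflection of either point. The coefficient of $\BB(\bv)$ is therefore proportional to
\[
\sum\prod_{s=k}^l\mathcal E(x^s)\prod_{s=k}^{l+1}L_s,\qquad
L_s=\theta(x^s+x^{s-1}+\rho_{s-1})\,\theta(x^s-x^{s-1}+c_s+b_s-z).
\]
The first factor is $L_k=\theta(x^k-z)\theta(x^k+\rho_k+b_k)$. By \eqref{BE}, the sum over $x^k$ is proportional to the difference between the values at $t^k$ and $t^{k*}$ of
\[
\theta(x^k-z)\,\theta(x^k+\rho_{k+1}+b_{k+1})\,L_{k+1}.
\]
By \eqref{Wei} with $u=t^k+\rho_k/2$, this difference is $\theta(x^{k+1}-z)\theta(x^{k+1}+\rho_{k+1}+b_{k+1})$ times a factor independent of $x^{k+1}$. This has the form of $L_k$, with $k$ raised by one. Repeating the summation up to colour $l$ leaves the factor $\theta(x^{l+1}-z)=0$.
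\end{proof}

\end{document}
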